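\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\title{Correlation Decay and the Interpolation Method:\\ a Short Proof by Disjoint Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamarnik showed that if Barvinok's interpolation method approximates the partition function of an $n$-node graph under all pinnings, then the model has Strong Spatial Mixing at distances $\omega(\log n)$. His main theorem is an exact independence property of the truncated Taylor series used by the method. We give a short proof of both statements. The polynomial which measures the correlation between two sets vanishes when any cut between them is switched off. So each of its monomials meets every cut, and disjoint cuts force a high degree. The proof needs no subgraph counts, cluster expansion or bijection, and it gives the optimal range of truncation orders.
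\end{abstract}

\section{Introduction}\label{section:intro}

There are two well-known routes to deterministic approximation of partition functions on graphs. The correlation decay method~\cite{BG08,Wei06} relies on distant nodes having little influence on each other. The interpolation method of Barvinok~\cite{Bar16} writes the partition function as the value at $z=1$ of a polynomial $Z(z)$, and replaces $\log Z(z)$ by a Taylor polynomial around $z=0$. Its accuracy is guaranteed by the absence of complex zeros of $Z(z)$.

Gamarnik~\cite{Gam20} proved that the success of the second method implies a form of correlation decay. He considered the \emph{pseudo-marginals} obtained by using the Taylor approximation in place of each partition function in the formula for a marginal probability. His main theorem says that these are exactly unaffected by conditioning at a distance which is large compared with the order of truncation. As a corollary, accuracy at order $O(\log n)$ implies Strong Spatial Mixing (SSM) at distances $\omega(\log n)$. We reprove these results, for both of his interpolation schemes, as Theorem~\ref{theorem:main} and Corollary~\ref{coro:main}.

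Deriving decay of correlations from analyticity is classical~\cite{LP68,DS87}; see~\cite{HMS20} for a quantum version. The combinatorial step in such a derivation is to show that the low order Taylor coefficients of a correlation vanish, and several proofs of this step are available in our setting. The one in~\cite{Gam20} follows Patel and Regts~\cite{PR17}. It expands the coefficients into induced subgraph counts by the Newton--Girard formulas, and then eliminates disconnected subgraphs as in~\cite{CF16}. Regts~\cite{Reg21} uses the cluster expansion. Shao and Ye~\cite{SY24} treat two-spin systems through a Christoffel--Darboux identity and the self-avoiding walk tree. Closest to this paper is the work of Shao and Shi~\cite{SS25}. They reduce the step to the divisibility of a polynomial of the form $Z_{11}Z_{00}-Z_{10}Z_{01}$ by a power of $z$, and prove divisibility for a number of models by a bijection between pairs of configurations, built from connected components. The last three papers also obtain exponential SSM under suitable zero-freeness assumptions, by further analytic arguments which we do not revisit.

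We use the same polynomial as Shao and Shi, but we never expand it. Give every node, or every edge, its own copy of the variable $z$. When the variables on a cut between the two sets are zero, the partition functions factor and the polynomial vanishes. Therefore each of its monomials contains a variable from each of the disjoint layers between the sets. This is the whole argument, and the factorization is the only fact about the model which has to be checked. The device of switching off one layer at a time is not ours. It is the idea behind the decoupling of hyperplanes for lattice models, which we recall from the work of Spencer~\cite{Spe75} and O'Carroll~\cite{OC84}, and setting variables to zero is also a familiar way to see that cluster coefficients have connected support. Our contribution is to observe that this device alone gives Gamarnik's theorem, on every graph and with sharp constants.

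Section~\ref{section:model} contains the definitions. In Section~\ref{section:main} we state the results, compare them with the statements in~\cite{Gam20}, and deduce the corollary. The theorem is proved in Sections~\ref{section:prelim} and~\ref{section:proof}. No result from the literature is used.

We end with some notation. We write $[K]=\{1,\ldots,K\}$, and $d(S,T)$ for the graph distance between sets of nodes $S$ and $T$. The sets of nodes at distance at most $j$ and exactly $j$ from $S$ are $B(S,j)$ and $\partial B(S,j)$, respectively.

\section{Graph homomorphisms and interpolation}\label{section:model}

A \emph{decorated graph} $G$ is a finite simple graph $(V,E)$ with a vector $a^u\in\R_+^K$ at each node and a matrix $A^{(u,v)}\in\R_+^{K\times K}$ on each edge. Its partition function is
\begin{align*}
Z(G)=\sum_{\phi:V\to[K]}\ \prod_{u\in V}a^u_{\phi(u)}\prod_{(u,v)\in E}A^{(u,v)}_{\phi(u),\phi(v)}.
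\end{align*}
When $Z(G)>0$, the Gibbs measure $\mu$ gives each coloring $\phi$ a probability proportional to its term in this sum. List-colorings and the Ising model are special cases. So is the \emph{hard-core model} with fugacity $\lambda>0$, in which $K=2$, $a^u=(1,\lambda)$, and all matrix entries are $1$ except for $A^{(u,v)}_{2,2}=0$. Here we call the nodes of color $2$ \emph{occupied}. They form an independent set $I$, of weight $\lambda^{|I|}$.

A \emph{pinning} is a map $\pi:P\to[K]$ with $P\subset V$. As in~\cite{Gam20}, it acts on the edges: the decorated graph $G_\pi$ has the same vectors as $G$, and its matrices $A^{\pi,(u,v)}$ are obtained by replacing $A^{(u,v)}_{i,j}$ with $0$ if $u\in P$ and $i\ne\pi(u)$, or if $v\in P$ and $j\ne\pi(v)$. This operation does nothing at an isolated node, so we pin only non-isolated nodes. Then the probability that $\phi$ extends $\pi$ is
\begin{align*}
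\mu(\pi)=Z(G_\pi)/Z(G).
\end{align*}
We call $\pi$ \emph{feasible} if $Z(G_\pi)>0$. The notation $\pi\cup\pi'$ presupposes that the two pinnings agree where both are defined.

\subsection{Interpolation method}

The Type I interpolation is defined for the hard-core model by
\begin{align}\label{eq:typeI}
Z_\pi(z)=\sum_I\lambda^{|I|}\prod_{u\in I\setminus P}z,
\end{align}
where $I$ runs over the independent sets which agree with $\pi$. For feasible $\pi$ this is, up to a power of $\lambda$, the independence polynomial at $\lambda z$ of the graph left after deleting $P$ and the neighbors of its occupied nodes. The Type II interpolation is defined for every decorated graph by
\begin{align}\label{eq:typeII}
Z_\pi(z)=\sum_{\phi:V\to[K]}\ \prod_{u\in V}a^u_{\phi(u)}\prod_{(u,v)\in E}\Bigl(1+z\bigl(A^{\pi,(u,v)}_{\phi(u),\phi(v)}-1\bigr)\Bigr).
\end{align}
In both cases $Z_\pi(1)=Z(G_\pi)$. When $Z_\pi(0)>0$, let $T_m(G_\pi,z)$ be the Taylor polynomial of order $m$ of $\log Z_\pi(z)$ around $0$, for the branch which is real at $0$. For Type I the condition $Z_\pi(0)>0$ says that $\pi$ is feasible. For Type II it holds for all $\pi$ as soon as $Z(G)>0$, since $Z_\pi(0)=\prod_u\sum_i a^u_i$. In either case it holds for feasible pinnings and is inherited by restrictions of a pinning.

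\subsection{Pseudo-marginals}

Given a background pinning $\eta$, possibly empty, the pseudo-marginal of $\sigma$ and its version conditioned on $\tau$ are
\begin{align*}
\nu(G_\eta,\sigma,z,m)&=\exp\bigl(T_m(G_{\eta\cup\sigma},z)-T_m(G_\eta,z)\bigr),\\
\nu(G_\eta,\sigma,z,m\,|\,\tau)&=\exp\bigl(T_m(G_{\eta\cup\sigma\cup\tau},z)-T_m(G_{\eta\cup\tau},z)\bigr).
\end{align*}
At $z=1$ they are the interpolation method's estimates of $\mu(\sigma|\eta)$ and $\mu(\sigma|\eta\cup\tau)$.

\section{Strong Spatial Mixing. Main result}\label{section:main}

For a feasible pinning $\eta$, a set $S\subset V$ and an integer $R\ge1$, let
\begin{align*}
\rho_R(G_\eta,S)=\max_{\sigma,\tau_1,\tau_2}\bigl|\mu(\sigma|\eta\cup\tau_1)-\mu(\sigma|\eta\cup\tau_2)\bigr|.
\end{align*}
The maximum is over $\sigma:S\to[K]$ and over those $\tau_1,\tau_2:\partial B(S,R)\to[K]$ for which the conditioning is defined, that is, for which $\eta\cup\tau_1$ and $\eta\cup\tau_2$ are feasible. An isolated node is independent of all other nodes and never lies in $\partial B(S,R)$. Leaving such nodes out of $S$ and out of the domain of $\eta$, as we do, therefore cannot decrease $\rho_R$.

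\begin{theorem}\label{theorem:main}
Let $\eta,\sigma,\tau$ be pinnings of the sets $\Lambda,S,T$, with $Z_{\eta\cup\sigma\cup\tau}(0)>0$ and $d(S,T)\ge R\ge1$. For the Type I interpolation let $r=R+1-\kappa$, where $\kappa\in\{0,1,2\}$ counts how many of $\sigma,\tau$ have an occupied node. For the Type II interpolation let $r=R$. Then for every integer $0\le m<r$ and every $z\in\C$,
\begin{align}\label{eq:main}
\nu(G_\eta,\sigma,z,m\,|\,\tau)=\nu(G_\eta,\sigma,z,m).
\end{align}
\end{theorem}

\begin{coro}\label{coro:main}
Let $G_n$ be decorated graphs on $n$ nodes with $Z(G_n)>0$, and consider either interpolation. Assume that for each $\epsilon>0$ there is a constant $c(\epsilon)$ such that every sequence of feasible pinnings $\pi_n$ satisfies
\begin{align}\label{eq:accuracy}
(1-\epsilon)Z(G_{n,\pi_n})\le\exp\bigl(T_m(G_{n,\pi_n},1)\bigr)\le(1+\epsilon)Z(G_{n,\pi_n})
\end{align}
for $m\ge c(\epsilon)\log n$ and all large $n$. If $R_n=\omega(\log n)$, then
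\begin{align*}
\lim_{n\to\infty}\ \max_{S,\ \eta\ \mathrm{feasible}}\rho_{R_n}(G_{n,\eta},S)=0.
\end{align*}
\end{coro}

The corollary is \cite[Corollary 3.2]{Gam20}, except that we ask for (\ref{eq:accuracy}) only for feasible pinnings; it cannot hold for the others. The theorem with $\eta$ empty and $T=\partial B(S,R)$ gives \cite[Theorem 3.1]{Gam20}. Two points about that statement need comment.

First, its display has the order $R/2$ on the left and $R$ on the right. This is a misprint: the proof and the application in~\cite{Gam20} use the same order on both sides, and different orders cannot work, because $\nu$ depends on $m$ even when $T$ is empty. The ranges intended there are $m\le R$ for Type I and $m\le R/2$ for Type II. For Type II we obtain the larger range $m\le R-1$.

Second, if Type I is read literally as replacing $\lambda$ by $\lambda z$ at every node, then an occupied pin makes the polynomial vanish at $0$, and $T_m$ is undefined. Whenever the literal statement is meaningful we thus have $\kappa=0$, and we obtain the full range $m\le R$. Definition (\ref{eq:typeI}) covers occupied pins as well, through the deletion of nodes described in \cite[Section 2.1]{Gam20}. The range is then $m\le R-\kappa$, which includes all $m\le R/2$ once $R\ge3$. The examples at the end of Section~\ref{section:proof} show that none of our ranges can be enlarged.

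\begin{proof}[Proof of Corollary~\ref{coro:main}]
Fix $\epsilon\in(0,1)$ and let $m=\lceil c(\epsilon)\log n\rceil$. For large $n$, (\ref{eq:accuracy}) holds for all feasible pinnings at once, since otherwise the exceptions would form a sequence violating the assumption. Also $R_n\ge m+2$ for large $n$, so Theorem~\ref{theorem:main} applies with $T=\partial B(S,R_n)$. Write $G=G_n$, and let $\tau$ be a pinning of $T$ with $\eta\cup\tau$ feasible. If $\eta\cup\sigma\cup\tau$ is feasible, then
\begin{align*}
\frac{\mu(\sigma|\eta)}{\mu(\sigma|\eta\cup\tau)}
=\frac{Z(G_{\eta\cup\sigma})Z(G_{\eta\cup\tau})}{Z(G_\eta)Z(G_{\eta\cup\sigma\cup\tau})}
\ge\Bigl(\frac{1-\epsilon}{1+\epsilon}\Bigr)^2\frac{\nu(G_\eta,\sigma,1,m)}{\nu(G_\eta,\sigma,1,m\,|\,\tau)}
=\Bigl(\frac{1-\epsilon}{1+\epsilon}\Bigr)^2\ge1-4\epsilon.
\end{align*}
For all other $\sigma$ we have $\mu(\sigma|\eta\cup\tau)=0$. Hence $\mu(\sigma|\eta\cup\tau)-\mu(\sigma|\eta)\le4\epsilon\,\mu(\sigma|\eta\cup\tau)$ for every $\sigma:S\to[K]$. Summing over those $\sigma$ for which the left side is positive, we see that the two distributions are within $4\epsilon$ in total variation. By the triangle inequality $\rho_{R_n}(G_\eta,S)\le8\epsilon$, for all $S$ and $\eta$.
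\end{proof}

\section{A preliminary result}\label{section:prelim}

In (\ref{eq:typeI}) replace the $z$ belonging to the node $u$ by a variable $x_u$, and in (\ref{eq:typeII}) replace the $z$ belonging to the edge $e$ by a variable $x_e$. Let $Z_{00},Z_{10},Z_{01},Z_{11}$ be the resulting polynomials for the pinnings $\eta$, $\eta\cup\sigma$, $\eta\cup\tau$, $\eta\cup\sigma\cup\tau$ of Theorem~\ref{theorem:main}. Call a set of variables a \emph{cut} if, after these variables are set to zero, there are polynomials $F_0,F_1,H_0,H_1$ with
\begin{align*}
Z_{\alpha\beta}=F_\alpha H_\beta\qquad\text{for all }\alpha,\beta\in\{0,1\}.
\end{align*}

\begin{lemma}\label{lemma:cuts}
If there are $r$ pairwise disjoint cuts, then (\ref{eq:main}) holds for all $m<r$.
\end{lemma}

\begin{proof}
Let $D=Z_{11}Z_{00}-Z_{10}Z_{01}$. Setting the variables of a cut to zero turns $D$ into $F_1H_1F_0H_0-F_1H_0F_0H_1=0$. So every monomial of $D$ contains a variable from each cut, and therefore has degree at least $r$. Now set all variables equal to $z$, so that $D=O(z^r)$. The four polynomials are positive at $z=0$, and hence
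\begin{align*}
(\log Z_{11}-\log Z_{01})-(\log Z_{10}-\log Z_{00})=\log\Bigl(1+\frac{D}{Z_{10}Z_{01}}\Bigr)=O(z^r).
\end{align*}
The two brackets thus have the same Taylor polynomial of order $m<r$. Exponentiating gives (\ref{eq:main}).
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{section:proof}

It remains to name $r$ disjoint cuts. They are the layers between $S$ and $T$. We identify nodes and edges with their variables.

\subsubsection*{Type I interpolation}

Let $1\le j\le R-1$, and set $x_u=0$ on $\partial B(S,j)$. This layer misses $S$ and $T$. So in all four sums, every surviving independent set meets the layer in the same set, namely the nodes of the layer occupied by $\eta$. Its parts inside $B(S,j-1)$ and outside $B(S,j)$ are then chosen independently, since no edge joins these two regions, and the sum factors accordingly. Only the first factor involves $\sigma$ and only the second involves $\tau$. Thus $\partial B(S,j)$ is a cut.

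If $\sigma$ has no occupied node, then $S$ is a cut as well. Indeed, setting $x_u=0$ on $S$ already keeps the nodes of $S\setminus\Lambda$ unoccupied, so that $Z_{1\beta}=Z_{0\beta}$ and we can take $F_0=F_1=1$. The same applies to $\tau$ and $T$. This makes $(R-1)+(2-\kappa)=r$ disjoint cuts.

\subsubsection*{Type II interpolation}

Let $1\le j\le R$, and let $E_j$ be the set of edges leaving $B(S,j-1)$. These edges join distance $j-1$ from $S$ to distance $j$, so $E_1,\ldots,E_R$ are disjoint. Setting $x_e=0$ on $E_j$ makes the factors of these edges equal to $1$, whatever the pinning. The sum (\ref{eq:typeII}) then factors into a sum over colorings of $B(S,j-1)$, which contains $S$, and a sum over colorings of its complement, which contains $T$. A pinning changes only the edges incident to its domain, so only the first factor involves $\sigma$ and only the second involves $\tau$. Thus $E_1,\ldots,E_R$ are cuts.

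In both cases Lemma~\ref{lemma:cuts} completes the proof. \qed

\subsubsection*{Optimality of the range}

Take a path with $R\ge2$ edges, let $S$ and $T$ be its two ends, and let $\eta$ be empty. In the following examples $D$ is a non-zero multiple of $z^r$, so (\ref{eq:main}) fails for $m=r$.

For Type I, the polynomial $p_k$ of the $k$-node path satisfies $p_{k+1}=p_k+\lambda z\,p_{k-1}$ with $p_{-1}=p_0=1$. If both ends are pinned unoccupied, induction gives $D=p_{R-1}p_{R+1}-p_R^2=-(-\lambda z)^{R+1}$. Making $\sigma$ occupied instead replaces $Z_{1\beta}$ by $(Z_{0\beta}-Z_{1\beta})/z$, and hence $D$ by $-D/z$. The same is true for $\tau$.

For Type II, let $K=2$ and $a^u=(1/2,1/2)$, and let every matrix have $1+\theta$ on the diagonal and $1-\theta$ off it, where $0<\theta<1$. Pin both ends to color $1$. Then $Z_{00}=1$, $Z_{10}=Z_{01}=1-z/2$ and $Z_{11}=(1-z/2)^2+(\theta z)^R/4$, so $D=(\theta z)^R/4$.

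\end{document}
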